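# A Short Reduction from Subgraph Isomorphism with a Tree Pattern to Set Cover

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed nTree asks whether an $n$-node directed graph contains a copy of a given oriented $n$-node tree. Krauthgamer and Trabelsi [STACS 2019] proved that an $O^*(2^{(1-\varepsilon)n})$-time algorithm for Set Cover with sets of size $O(\varepsilon^{-1}\log n)$ would yield an $O^*(2^{(1-\delta)n})$-time algorithm for Directed nTree. Their proof covers the tree with overlapping subtrees, and then modifies the ground set to account for the overlaps.

We give a simpler, self-contained proof of the full theorem. The point is that the pieces need not be connected. Every tree can then be cut up just like a path: into small disjoint blocks, each with one representative, so that every edge between blocks touches a representative. The resulting Set Cover instances need no auxiliary elements, and the argument applies unchanged to forests.

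## 1 Introduction

Krauthgamer and Trabelsi [KT19] linked the exact complexity of two classical problems, Set Cover and Subgraph Isomorphism. We recall the two problems, state the link, and explain how our proof of it differs from theirs.

**Set Cover.** An instance of Set Cover is a family of $m$ subsets of an $n$-element ground set. A *cover* is a subfamily whose union is the ground set, and the task is to output a cover with as few sets as possible. In $\Delta$-Set Cover, each set has at most $\Delta$ elements. We write $O^*(\cdot)$ to suppress factors polynomial in the input length, and take logarithms to base 2.

Dynamic programming solves Set Cover in time $O^*(2^n)$ [FKW04]. The Set Cover Conjecture of Cygan et al. [CDL+16] says that no single base smaller than 2 is achievable for all constant $\Delta$. A weaker statement, with larger sets, was put forward in [KT19].

**Conjecture 1.1 (Log-SeCoCo [KT19]).** *Each fixed $\varepsilon\in(0,1)$ has a size bound $\Delta=O(\varepsilon^{-1}\log n)$ at which $\Delta$-Set Cover admits no $O^*(2^{(1-\varepsilon)n})$-time algorithm, deterministic or randomized.*

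**Subgraph Isomorphism with a tree pattern.** An *embedding* of a directed graph $H$ in a directed graph $G$ is an injective map $\varphi:V(H)\to V(G)$ that takes every edge $(u,v)$ of $H$ to an edge $(\varphi(u),\varphi(v))$ of $G$. Directed nTree asks whether $T$ embeds in $G$, where both have $n$ nodes and $T$ is a tree with arbitrarily oriented edges. The host $G$ may have anti-parallel edges. The problem can be solved in randomized time $O^*(2^n)$ [KW16], and when $T$ is a directed path it is Directed Hamiltonicity.

**Our Results.** We give a new proof of the main theorem of [KT19], which says that a refutation of Log-SeCoCo would speed up Directed nTree.

**Theorem 1.2 ([KT19, Theorem 1.3]).** *Fix $\varepsilon\in(0,1)$, and assume that $\Delta$-Set Cover has an $O^*(2^{(1-\varepsilon)n})$-time algorithm whenever $\Delta=O(\varepsilon^{-1}\log n)$. Then Directed nTree has an $O^*(2^{(1-\delta)n})$-time algorithm, with $\delta=\varepsilon/2$. The assumed algorithm only needs to work on instances in which every optimal solution consists of $O(\varepsilon n/\log n)$ pairwise disjoint sets.*

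Our proof also allows $T$ to be any oriented forest. By adding isolated nodes, it therefore covers patterns with fewer than $n$ nodes.

**Discussion.** We keep the plan of [KT19]: cut $T$ into small pieces, guess the images of a few nodes, and create one set for each placement of a piece. Three parts of the original proof are no longer needed.

1. *The subtree cover.* In [KT19], the pieces are produced by a depth-first search with three output rules, and are counted by charging small subtrees to large ones. We use one rule, "split in two and keep the larger part", and only our last piece can be small.
2. *The labeled roots.* Their subtrees can share roots, so roots are replaced by labeled copies, which enlarges the ground set. Our pieces are disjoint, and the ground set is $V(G)$ itself.
3. *Separate tests for edges between pieces.* Such tests are called for in the overview in [KT19], though not written out in the construction. For us, one condition handles all edges.

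The constants also improve. We obtain the same $\delta$ from $\Delta=\lceil 6\varepsilon^{-1}\log n\rceil$ instead of $81\varepsilon^{-1}\log n$.

**Prior Work.** Refutations of the Set Cover Conjecture were recently given by Chen, Mao and Zhang [CMZ26] and by Koana, Kumabe and Nederlof [KKN26], building on newly announced subexponential algorithms for satisfiability. The first paper also beats base 2 for $\Delta\le 0.0169\log n$. This is below the set size needed here, and it leaves Log-SeCoCo open. Directed Hamiltonicity now has a randomized $O(1.9133^n)$-time algorithm [KK26], and subexponential algorithms that rely on the same satisfiability results [KKN26, ELSX26]. For general tree patterns, we know of no proof of Theorem 1.2 besides the original one.

Two of our ingredients are classical. The step that detaches one block in Lemma 2.2 is a form of the tree-separation lemma of Chung and Graham [CG78]; see [Chu, Lemma 1] for a statement for forests. The fact that a surjective homomorphism between graphs of equal order is an embedding is familiar from inclusion–exclusion algorithms, such as those in [AFS12]. We prove everything that we use.

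**Techniques.** For Hamiltonicity, [KT19] give a very short reduction. It cuts the pattern into disjoint segments and guesses the image of the first node of each segment, its *representative*. Connected disjoint pieces do not work for general trees: splitting a star into such pieces of size at most $\Delta$ takes more than $n-\Delta$ of them. This is why the subtrees in [KT19] overlap.

We give up connectivity instead, because the short reduction does not need it. It needs only two properties. Each piece contains exactly one representative, so a set reveals which piece it came from. Every edge between pieces touches a representative, so after the guess the pieces can be placed independently. Every forest has a partition with these two properties. For a star, any partition will do, provided that the center represents its block.

## 2 Reduction from Directed nTree to Set Cover

We first state the reduction and deduce Theorem 1.2 from it.

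**Lemma 2.1.** *Let $G$ be a directed graph and $T$ an oriented forest, both on $n$ nodes, and let $\Delta\ge1$ be an integer. One can compute an integer $t<2n/\Delta+1$ and at most $n^t$ instances of $\Delta$-Set Cover on the ground set $V(G)$, in time $n^{\Delta+O(1)}$ per instance, such that:*

*(a) $T$ embeds in $G$ if and only if some instance has a cover with at most $t$ sets; and*

*(b) in each instance, every cover with at most $t$ sets consists of pairwise disjoint sets.*

*Proof of Theorem 1.2.* Use Lemma 2.1 with $\Delta=\lceil 6\varepsilon^{-1}\log n\rceil$, so that $t<\varepsilon n/(3\log n)+1$. Run the assumed algorithm on every instance, stopping any run that exceeds its time bound. Check the outputs, and accept if one of them is a cover with at most $t$ sets.

If $T$ does not embed in $G$, then by (a) no such cover exists, and we reject. Otherwise, some instance has optimum at most $t=O(\varepsilon n/\log n)$, and by (b) each of its optimal solutions consists of disjoint sets. The assumed algorithm works on this instance, so we accept (with at least its success probability, if it is randomized).

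There are at most $n^t\le n\cdot2^{\varepsilon n/3}$ instances, each of size and construction time $n^{\Delta+O(1)}=2^{o(n)}$. The whole procedure thus takes time
$$2^{\varepsilon n/3+(1-\varepsilon)n+o(n)}=O\big(2^{(1-\varepsilon/2)n}\big).\qquad\blacksquare$$

The reduction uses the following partition of the pattern, in which edge directions play no role.

**Lemma 2.2.** *Given an $n$-node forest $F$ and an integer $\Delta\ge1$, one can find in polynomial time a partition of $V(F)$ into $t<2n/\Delta+1$ blocks $B_1,\dots,B_t$ of size at most $\Delta$, and representatives $x_i\in B_i$, such that every edge between two different blocks has a representative as an endpoint.*

*Proof.* Call $x\in B$ a *gate* of $B\subseteq V(F)$ if no other node of $B$ has a neighbor outside $B$. Any set $B$ with a gate $x$ and at least two nodes splits into two nonempty sets with gates. Indeed, let $C$ be a connected component of $F[B\setminus\{x\}]$. Then $x$ is still a gate of $B\setminus C$. All edges leaving $C$ go to $x$, and since $F$ is acyclic there is at most one of them, so $C$ has a gate too.

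Start from $B=V(F)$, in which every node is a gate. While $|B|>\Delta$, split $B$ in this way and keep the larger part. At the end $|B|\le\Delta$, and either $|B|>\Delta/2$ or $B=V(F)$. Make $B$ the next block, with its gate as the representative. Delete $B$ from $F$, and repeat until no nodes remain.

All blocks but the last have more than $\Delta/2$ nodes, so $t-1<2n/\Delta$. An edge between $B_i$ and $B_j$ with $i<j$ was still present when $B_i$ was chosen, so its endpoint in $B_i$ is the gate $x_i$. $\blacksquare$

*Proof of Lemma 2.1.* Apply Lemma 2.2 to $T$, and let $X=\{x_1,\dots,x_t\}$. For each of the at most $n^t$ injective maps $f:X\to V(G)$, create the instance with ground set $V(G)$ and sets
$$\mathcal S_f=\big\{\varphi(B_i)\;:\;1\le i\le t,\ \ \varphi\text{ is an embedding of }T[B_i\cup X]\text{ in }G\text{ that extends }f\big\}.$$
These sets have size at most $\Delta$. Trying all maps $B_i\to V(G)$ for each $i$ lists them in time $n^{\Delta+O(1)}$.

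Suppose that $\psi$ embeds $T$ in $G$, and let $f$ be its restriction to $X$. Then $\psi(B_1),\dots,\psi(B_t)$ belong to $\mathcal S_f$, and they cover $V(G)$ because $|V(T)|=|V(G)|$.

Conversely, take a cover with at most $t$ sets from some $\mathcal S_f$. A set $\varphi(B_i)$ contains $f(x_i)$ and no other node of $f(X)$, because $\varphi$ is injective on $B_i\cup X$. As all $t$ nodes of $f(X)$ are covered, the cover has exactly one set $\varphi_i(B_i)$ for each $i$. The maps $\varphi_1,\dots,\varphi_t$ agree on $X$, and their domains are otherwise disjoint, so together they define a map $\psi:V(T)\to V(G)$.

By Lemma 2.2, every edge of $T$ lies in some $T[B_i\cup X]$, and hence $\psi$ takes it to an edge of $G$. The sets $\psi(B_i)=\varphi_i(B_i)$ cover $V(G)$, so $\psi$ is surjective, and since $|V(T)|=|V(G)|$ it is also injective. Thus $\psi$ is an embedding, which proves (a), and the sets $\psi(B_i)$ are pairwise disjoint, which proves (b). $\blacksquare$

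When $T$ is a directed path and $\Delta$ divides $n$, one may take consecutive segments of $\Delta$ nodes as the blocks, and their first nodes as the representatives. All sets then have the same size, and the construction becomes the path version of the Hamiltonicity reduction in [KT19].
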